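\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\mt}[1]{\mathsf{#1}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bt}{\bar\theta}
\newcommand{\dx}{\,\mathrm{d}\mathbf{x}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tow}{\rightharpoonup}
\DeclareMathOperator{\Div}{Div}

\title{A short existence proof for a model of highly reversible\\ martensitic transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Della Porta's theorem on global weak solutions for a three-dimensional thermoelastic model of martensitic transformations in low hysteresis alloys. The original argument takes four successive limits, and relies on a refined div-curl lemma and on the Aubin--Lions lemma. Here we take one limit, in a Galerkin scheme for the unmodified equations which is centred at the initial deformation. Compactness of the deformation gradients comes from one integration by parts. We keep the full range of exponents and data, and the estimate which is uniform in the elastic constant. In the last section we use the same type of Lyapunov functional to give a brief proof, with an explicit time, that the phase interface of the one-dimensional model reaches the end of the sample.
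\end{abstract}

\section{Introduction}

When a shape-memory alloy is cooled through a critical temperature $\theta_T$, its lattice passes from austenite to one or more variants of martensite. The resulting microstructures are well described, at equilibrium, by a nonconvex elastic energy \cite{BJ}. To follow their formation in alloys with very low hysteresis, Della Porta \cite{DP} coupled the balance of momentum, including a small interface energy, with a heat equation linearised around $\theta_T$. His main result \cite[Theorem 4.1]{DP} provides global weak solutions for large data, together with a bound which allows the elastic constant $k$ to tend to infinity.

Related systems have been studied under different assumptions. Three-dimensional models of shape-memory alloys with linearised strain are treated in \cite{Paw,PZ}, and isothermal strain-gradient elasticity on the torus, with a semiconvex energy, in \cite{AST}. Galerkin methods at finite strain are well established when the energy controls all second derivatives of the deformation (see e.g., \cite{KR,RS,RT}). The setting of \cite{DP} has two additional difficulties. First, the interface energy controls only the Laplacian of the deformation $\vc y$, and the boundary is free, so that there is no $H^2$ bound. Secondly, the stress may grow almost as fast as the energy, so that a deformation of finite energy need not be an admissible test function.

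The proof in \cite{DP}, which is the only one we know of, truncates the nonlinearities, adds an $H^2$ regularisation, smooths the initial deformation and then discretises in space. These four approximations are removed one after the other, with the help of the Aubin--Lions lemma and of the div-curl lemma of \cite{CDM}. The purpose of this paper is to show that the discretisation alone is enough. We use three observations.
\begin{itemize}
\item The energy estimate tests the equation with the velocity, and never with the deformation. We can therefore look for $\vc y$ in an \emph{affine} space $\vc y_a+\vc X_n$, where $\vc y_a$ is the initial deformation and $\vc X_n$ consists of admissible test functions. The datum $\vc y_a$ is not approximated, and nothing has to be truncated or regularised.
\item All nonlinearities in the weak formulation grow more slowly than the energy. Hence convergence in measure of $\nabla\vc y$ suffices, and this can be checked away from the boundary.
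\item Once integrated in time, the discrete equations converge at \emph{every} time. The weak formulation, the initial conditions and the weak continuity in time then follow together.
\end{itemize}

The tools are classical. The affine scheme is a variant of the familiar device of including the initial data in the Galerkin spaces, as in \cite{RS,RT} (see Remark \ref{rem:affine} for the difference), and the interior estimate is Caccioppoli's. The cancellation in the energy estimate and the weak--strong pairing in the coupling term are taken from \cite{DP}. The functional which appears is a linearised form of the ballistic free energy of Duhem and Ericksen (see \cite{BK}). No result of \cite{DP} is used in the proofs.

The paper is organised as follows. Section \ref{sec:hyp} contains the equations and the hypotheses, and Section \ref{sec:ex} the existence theorem and its proof. Section \ref{sec:1d}, which is independent of the others, shortens the proof of the finite-time result \cite[Theorem 7.2]{DP} for the one-dimensional model.

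\section{Hypotheses and boundary conditions}\label{sec:hyp}

Let $\Omega\subset\R^3$ be a bounded connected Lipschitz domain, and let $\partial\Omega_D$ be a relatively open part of $\partial\Omega$. We fix positive constants $\rho_0,\gamma,\theta_T$, a symmetric positive definite matrix $\mt C$, and $k\geq1$. The equations for the deformation $\vc y$ and the temperature $\theta$ are
\begin{equation}\label{system}
\begin{cases}
\rho_0\ddot{\vc y}-\Div\sigma^k(\nabla\vc y,\theta)+\frac1k\Delta^2\vc y=\vc 0,\\[2pt]
\gamma\rho_0\dot\theta-\Div(\mt C\nabla\theta)+\theta_T\,\partial_t\eta_1(\nabla\vc y)=0.
\end{cases}
\end{equation}
The stress is $\sigma^k=\partial\phi^k/\partial\mt F$, where
\[
\phi^k(\mt F,\theta)=k\phi_2(\mt F)+\beta\bigl(\bar\phi_1(\mt F)-\theta\eta_1(\mt F)\bigr)+\phi_3(\theta).
\]
In \cite{DP} one has $\beta=1/\rho_0$, but any $\beta>0$ will do. The purely thermal term $\phi_3$ does not contribute to $\sigma^k$, which is thus defined for all $\theta\in\R$. We assume that $\phi_2,\bar\phi_1,\eta_1\in C^1(\R^{3\times3})$, that $\phi_2\geq0$, and that, with $D=\partial/\partial\mt F$,
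\begin{gather}
c_0|\mt F|^p-c_1\leq\phi_2(\mt F)\leq c_2(1+|\mt F|^p),\label{coercive}\\
\bigl(|\eta_1|+|\bar\phi_1|+|D\phi_2|+|D\bar\phi_1|\bigr)(\mt F)\leq c_3(1+|\mt F|^r),\qquad
|D\eta_1(\mt F)|\leq c_3(1+|\mt F|^{\tilde r}),\label{growth}
\end{gather}
for positive constants $c_i$ and exponents
\[
2\leq p<\infty,\qquad 0<r<p,\qquad 0<\tilde r<\tfrac56p.
\]
These conditions follow from those of \cite[Section 3]{DP}, since $r$ and $\tilde r$ can always be increased so as to be positive. The location of the energy wells plays no role here.

We prescribe $(\vc y,\dot{\vc y},\theta)=(\vc y_a,\vc y_b,\theta_0)$ at $t=0$, and $\theta=\theta_B$ on $\partial\Omega_D$. The rest of the boundary is insulated, and the whole boundary is mechanically free. These last two conditions are natural ones, and are encoded in the weak formulation.

It is convenient to set
\[
W:=k\phi_2+\beta\bar\phi_1,\qquad h:=\beta\eta_1,\qquad \kappa:=\frac{\beta\gamma\rho_0}{\theta_T},\qquad \mt A:=\frac{\beta}{\theta_T}\mt C.
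\]
Then $\sigma^k=DW-\theta Dh$, and the second equation in \eqref{system}, multiplied by $\beta/\theta_T$, reads
\[
\kappa\dot\theta-\Div(\mt A\nabla\theta)+\partial_th(\nabla\vc y)=0.
\]

\section{Existence of weak solutions}\label{sec:ex}

\subsection{Notation and a compactness lemma}

We write $\|\cdot\|_s$ for the norm of $L^s=L^s(\Omega)$, and $(f,g)$ for the integral over $\Omega$ of the scalar product of $f$ and $g$. The symbol $L^s_w$ stands for $L^s$ with its weak topology. By \emph{parameters} we mean the domain and the constants of Section \ref{sec:hyp}, with the exception of $k$.

Thanks to the restrictions on $r$ and $\tilde r$, we can fix $q\in[p,\infty)$ so large that
\begin{equation}\label{exponents}
\frac1{q'}:=1-\frac1q>\frac rp,\qquad \frac1m:=\frac56-\frac1q>\frac{\tilde r}p.
\end{equation}
Let $H^1_D$ be the space of functions in $H^1(\Omega)$ whose trace vanishes on $\partial\Omega_D$, and let
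\begin{gather*}
\vc V:=\{\vc u\in H^1(\Omega;\R^3)\colon\Delta\vc u\in L^2\},\\
\vc Y:=\vc V\cap W^{1,p},\qquad \vc X:=\vc V\cap W^{1,q},\qquad Z:=H^1_D\cap L^q,
\end{gather*}
with their natural norms. The deformation will lie in $\vc Y$, and the test functions in $\vc X\subset\vc Y$ and $Z$. These spaces are separable and reflexive, being isomorphic to closed subspaces of finite products of spaces $L^s$ with $1<s<\infty$. They contain $C_c^\infty$, and so are dense in $L^2$. For $\vc u\in\vc Y$, $\vartheta\in H^1\subset L^6$ and $\bpsi\in\vc X$, H\"older's inequality gives
\begin{equation}\label{holder}
|(\sigma^k(\nabla\vc u,\vartheta),\nabla\bpsi)|\leq\bigl(\|DW(\nabla\vc u)\|_{q'}+\|\vartheta\|_6\|Dh(\nabla\vc u)\|_m\bigr)\|\nabla\bpsi\|_q.
\end{equation}
By \eqref{growth} and \eqref{exponents}, the norms $\|h(\nabla\vc u)\|_{q'}$, $\|DW(\nabla\vc u)\|_{q'}$ and $\|Dh(\nabla\vc u)\|_m$ are bounded on bounded subsets of $\vc Y$.

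\begin{lemma}\label{lem}
Let $\vc u_j$ be bounded in $\vc Y$ and converge to $\vc u$ in $L^2$. Then $\vc u_j\tow\vc u$ in $\vc Y$, $\nabla\vc u_j\to\nabla\vc u$ in measure, and
\[
h(\nabla\vc u_j)\to h(\nabla\vc u)\ \text{ and }\ DW(\nabla\vc u_j)\to DW(\nabla\vc u)\ \text{ in }L^{q'},\qquad
Dh(\nabla\vc u_j)\to Dh(\nabla\vc u)\ \text{ in }L^m.
\]
\end{lemma}

\begin{proof}
By reflexivity, $\vc u\in\vc Y$ and $\vc w_j:=\vc u_j-\vc u\tow\vc 0$ in $\vc Y$. For $0\leq\chi\in C_c^\infty(\Omega)$, an integration by parts yields
\[
\int_\Omega\chi|\nabla\vc w_j|^2\dx=-(\Delta\vc w_j,\chi\vc w_j)-(\nabla\vc w_j,\vc w_j\otimes\nabla\chi)\leq c_\chi\|\vc w_j\|_{\vc V}\|\vc w_j\|_2\to0.
\]
As $\Omega$ has finite measure, $\nabla\vc u_j$ converges in measure, and by continuity so do the three sequences in the statement. By \eqref{growth}, the first two are bounded in $L^{p/r}$ and the third in $L^{p/\tilde r}$. Since $q'<p/r$ and $m<p/\tilde r$, Vitali's theorem applies.
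\end{proof}

\subsection{The existence theorem and its proof}

\begin{theorem}\label{main}
Let $\theta_B\in H^1\cap L^{\frac p{p-r}}$, $\theta_0\in L^2$, $\vc y_a\in\vc Y$ and $\vc y_b\in L^2$. For each $k\geq1$ there is a pair $(\vc y,\theta)$, defined for all $t\geq0$, which has the following properties for every $T>0$.
\begin{enumerate}
\item[(i)] $\vc y\in L^\infty(0,T;\vc Y)\cap W^{1,\infty}(0,T;L^2)$ and $\theta-\theta_B\in L^2(0,T;H^1_D)\cap L^\infty(0,T;L^2)$.
\item[(ii)] For all $\zeta,\xi\in C_c^1(-T,T)$, $\omega\in Z$ and $\bpsi\in\vc X$,
\begin{gather}
\begin{split}
\int_0^T\Bigl[\zeta\,(\mt C\nabla\theta,\nabla\omega)-\dot\zeta\,\bigl(\gamma\rho_0\theta&+\theta_T\eta_1(\nabla\vc y),\omega\bigr)\Bigr]\dd t\\
&=\zeta(0)\bigl(\gamma\rho_0\theta_0+\theta_T\eta_1(\nabla\vc y_a),\omega\bigr),
\end{split}\label{weakheat}\\
\int_0^T\Bigl[\frac\xi k(\Delta\vc y,\Delta\bpsi)+\xi\,\bigl(\sigma^k(\nabla\vc y,\theta),\nabla\bpsi\bigr)-\rho_0\dot\xi\,(\dot{\vc y},\bpsi)\Bigr]\dd t=\rho_0\xi(0)(\vc y_b,\bpsi).\label{weakmom}
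\end{gather}
\item[(iii)] $\dot{\vc y},\theta\in C([0,T];L^2_w)$ and $\eta_1(\nabla\vc y)\in C([0,T];L^{p/r}_w)$. Moreover, $(\vc y,\dot{\vc y},\theta)(0)=(\vc y_a,\vc y_b,\theta_0)$.
\item[(iv)] For every $t\in[0,T]$,
\begin{equation}\label{estimate}
\begin{split}
\Bigl(\|\theta\|_2^2+\|\dot{\vc y}\|_2^2+\|\vc y\|_{W^{1,p}}^p+\frac1k\|\Delta\vc y\|_2^2+k\int_\Omega\phi_2(\nabla\vc y)\dx\Bigr)(t)+\int_0^t\|\nabla\theta\|_2^2\dd\tau\\
\leq C_T+c\,\Bigl|\int_\Omega\vc y_a\dx\Bigr|^p+\frac ck\|\Delta\vc y_a\|_2^2+ck\int_\Omega\phi_2(\nabla\vc y_a)\dx.
\end{split}
\end{equation}
Here $c$ depends only on the parameters, and $C_T$ only on the parameters, $T$, $\|\theta_B\|_{H^1}$, $\|\theta_B\|_{\frac p{p-r}}$, $\|\theta_0\|_2$ and $\|\vc y_b\|_2$. Neither depends on $k$ or $\vc y_a$.
\end{enumerate}
\end{theorem}

\begin{proof}
Constants named $c$ or $C_T$ have the dependence described in (iv).

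\medskip\noindent\emph{Step 1: the scheme.}
Choose increasing sequences of finite-dimensional subspaces $\vc X_n\subset\vc X$ and $Z_n\subset Z$, with dense unions, such that $\vc X_1$ contains the constant maps. We look for
\[
\vc y_n(t)\in\vc y_a+\vc X_n,\qquad\theta_n(t)\in\theta_B+Z_n
\]
such that, for all $\bpsi\in\vc X_n$ and $\omega\in Z_n$,
\begin{align}
\rho_0(\ddot{\vc y}_n,\bpsi)+\frac1k(\Delta\vc y_n,\Delta\bpsi)+\bigl(DW(\nabla\vc y_n)-\theta_nDh(\nabla\vc y_n),\nabla\bpsi\bigr)&=0,\label{gal1}\\
\kappa(\dot\theta_n,\omega)+(\mt A\nabla\theta_n,\nabla\omega)+\bigl(Dh(\nabla\vc y_n):\nabla\dot{\vc y}_n,\omega\bigr)&=0.\label{gal2}
\end{align}
We set $\vc y_n(0)=\vc y_a$, and let $\dot{\vc y}_n(0)$ and $\theta_n(0)-\theta_B$ be the $L^2$-orthogonal projections of $\vc y_b$ onto $\vc X_n$ and of $\theta_0-\theta_B$ onto $Z_n$.

In $L^2$-orthonormal bases, this is an explicit first order system of ordinary differential equations for $(\vc y_n-\vc y_a,\dot{\vc y}_n,\theta_n-\theta_B)$. Its right-hand side is continuous by H\"older's inequality and Lemma \ref{lem}. Peano's theorem gives a solution on a maximal interval $[0,T_n)$, and $T_n$ can be finite only if the solution is unbounded there.

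On compact subintervals of $[0,T_n)$, $|\nabla\vc y_n|$ is dominated by a fixed function in $L^p$, and $|\nabla\dot{\vc y}_n|$ by a fixed function in $L^q$. By \eqref{growth} and \eqref{exponents} we may therefore differentiate under the integral sign:
\begin{equation}\label{chain}
\frac{d}{dt}\int_\Omega W(\nabla\vc y_n)\dx=\bigl(DW(\nabla\vc y_n),\nabla\dot{\vc y}_n\bigr),\qquad
\frac{d}{dt}\bigl(h(\nabla\vc y_n),\omega\bigr)=\bigl(Dh(\nabla\vc y_n):\nabla\dot{\vc y}_n,\omega\bigr).
\end{equation}
The second formula holds for all $\omega\in L^6\cap L^{\frac p{p-r}}$, hence for $\omega\in Z$ and for $\omega=\theta_B$.

\medskip\noindent\emph{Step 2: the estimate.}
Define
\[
E_n:=\frac{\rho_0}2\|\dot{\vc y}_n\|_2^2+\frac\kappa2\|\theta_n-\theta_B\|_2^2+\frac1{2k}\|\Delta\vc y_n\|_2^2+\int_\Omega\bigl(W(\nabla\vc y_n)-\theta_Bh(\nabla\vc y_n)\bigr)\dx.
\]
Add \eqref{gal1} with $\bpsi=\dot{\vc y}_n$ to \eqref{gal2} with $\omega=\theta_n-\theta_B$. The two terms containing $\theta_nDh(\nabla\vc y_n)$ cancel, and \eqref{chain} gives
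\begin{equation}\label{energy}
\dot E_n=-\bigl(\mt A\nabla\theta_n,\nabla\theta_n-\nabla\theta_B\bigr)\leq-\tfrac12(\mt A\nabla\theta_n,\nabla\theta_n)+\tfrac12(\mt A\nabla\theta_B,\nabla\theta_B).
\end{equation}
By \eqref{coercive}, \eqref{growth}, Young's inequality and $k\geq1$,
\[
\bigl|W(\mt F)-\theta_Bh(\mt F)-k\phi_2(\mt F)\bigr|\leq c(1+|\theta_B|)(1+|\mt F|^r)\leq\frac k2\phi_2(\mt F)+c\bigl(1+|\theta_B|^{\frac p{p-r}}\bigr).
\]
We integrate \eqref{energy} over $(0,t)$, where $t\leq T$ and $t<T_n$, and apply the last inequality at times $t$ and $0$. Since $\vc y_n(0)=\vc y_a$, and orthogonal projections do not increase the $L^2$ norm, we obtain \eqref{estimate} for $(\vc y_n,\theta_n)$, except for the term $\|\vc y_n\|_{W^{1,p}}^p$.

To include this term, take $\bpsi$ constant in \eqref{gal1}. This gives $\int_\Omega\vc y_n(t)\dx=\int_\Omega(\vc y_a+t\vc y_b)\dx$, and so, by Poincar\'e's inequality and \eqref{coercive},
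\[
\|\vc y_n(t)\|_{W^{1,p}}^p\leq c\int_\Omega\phi_2(\nabla\vc y_n(t))\dx+c\,\Bigl|\int_\Omega\vc y_a\dx\Bigr|^p+C_T.
\]
Thus $(\vc y_n,\theta_n)$ satisfies the whole of \eqref{estimate}. In particular, $T_n=\infty$.

\medskip\noindent\emph{Step 3: the limit.}
Recall that $k$ is fixed. By Step 2, the maps $\vc y_n\colon[0,T]\to L^2$ are uniformly Lipschitz. Their values lie in a bounded subset of $\vc Y$, which is relatively compact in $L^2$ by Rellich's theorem. The Arzel\`a--Ascoli theorem, weak compactness and a diagonal argument give a subsequence such that, for every $T$,
\[
\vc y_n\to\vc y\ \text{ in }C([0,T];L^2),\qquad\theta_n-\theta_B\tow\theta-\theta_B\ \text{ in }L^2(0,T;H^1_D).
\]
Hence Lemma \ref{lem} applies to $\vc y_n(t)$ for every $t$. On $[0,T]$ the limit $\vc y$ is Lipschitz in $L^2$ and bounded in $\vc Y$, so the lemma also applies to $\vc y(t_j)$ whenever $t_j\to t$. It follows that $\vc y$ is weakly continuous, hence measurable, with values in $\vc Y$, and that $h(\nabla\vc y)$ is continuous with values in $L^{q'}$. Being bounded in $L^{p/r}$, the latter belongs to $C([0,T];L_w^{p/r})$.

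Let $\bpsi\in\bigcup_j\vc X_j$ and $\omega\in\bigcup_jZ_j$. For $n$ large, integration of \eqref{gal1}--\eqref{gal2} in time gives
\begin{align}
\rho_0(\dot{\vc y}_n(t)-\vc y_b,\bpsi)&=-\int_0^t\Bigl[\frac1k(\Delta\vc y_n,\Delta\bpsi)+\bigl(DW(\nabla\vc y_n)-\theta_nDh(\nabla\vc y_n),\nabla\bpsi\bigr)\Bigr]\dd\tau,\label{int1}\\
\kappa(\theta_n(t)-\theta_0,\omega)&=\bigl(h(\nabla\vc y_a)-h(\nabla\vc y_n(t)),\omega\bigr)-\int_0^t(\mt A\nabla\theta_n,\nabla\omega)\dd\tau.\label{int2}
\end{align}
For every $t$, the right-hand sides converge to the same expressions in $(\vc y,\theta)$. Indeed, the terms without $\theta_n$ converge by Lemma \ref{lem} and bounded convergence in time, and the last term of \eqref{int2} is linear in $\theta_n$. In the remaining term, $\theta_n\tow\theta$ in $L^2(0,T;L^6)$, whereas
\[
Dh(\nabla\vc y_n):\nabla\bpsi\to Dh(\nabla\vc y):\nabla\bpsi\quad\text{strongly in }L^2(0,T;L^{6/5}),
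\]
again by the lemma and bounded convergence, because $\frac1m+\frac1q=\frac56$.

The left-hand sides must then converge as well. Since $\dot{\vc y}_n(t)$ and $\theta_n(t)$ are bounded in $L^2$, and the test functions are dense in $L^2$, both sequences converge weakly in $L^2$ for \emph{every} $t$. By bounded convergence they also tend to these limits weakly in $L^2(0,T;L^2)$. The limits are therefore representatives of $\dot{\vc y}$ and $\theta$, which we use from now on. At each $t$ we can now pass to the limit in \eqref{estimate}, by weak lower semicontinuity of the norms and Fatou's lemma for $\phi_2\geq0$. This proves (iv), and completes the proof of (i).

We have shown that $(\vc y,\theta)$ satisfies \eqref{int1}--\eqref{int2} for every $t$. By density and H\"older's inequality (see \eqref{holder}), it does so for all $\bpsi\in\vc X$ and $\omega\in Z$. The right-hand sides are continuous in $t$ and vanish at $t=0$. As $\dot{\vc y}$ and $\theta$ are bounded in $L^2$ on $[0,T]$, this gives the remaining assertions of (iii). Finally, multiply the two identities by $-\dot\xi$ and $-\theta_T\dot\zeta/\beta$ respectively, and integrate by parts over $(0,T)$. The results are \eqref{weakmom} and \eqref{weakheat}.
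\end{proof}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 4.1]{DP}. The test functions used there are the elements of $\vc V$ and $H^1_D$ with finite $C^1$ norm, and these belong to $\vc X$ and $Z$. By (iii), every linear combination of $\theta$ and $\eta_1(\nabla\vc y)$ lies in $C([0,T];L_w^{\min\{2,p/r\}})$. We have read three misprints in that statement as its proof requires: the sign before $\zeta(0)$ is an equality sign, $\vc y_1$ is $\vc y_b$, and $\eta$ is $\eta_1$.
\end{remark}

\begin{remark}\label{rem:affine}
The two usual ways of treating $\vc y_a$ both meet an obstacle. If $\vc y_a$ is added to the Galerkin basis, it becomes a test function, but for $r>p-1$ the hypotheses do not ensure that $DW(\nabla\vc y_a):\nabla\vc y_a$ is integrable. If $\vc y_a$ is smoothed and then approximated in $H^2$, as in \cite{DP}, then for $p>6$ the approximation gives no bound on the initial elastic energy, unless this is truncated. In the affine scheme $\vc y_a$ is neither a test function nor approximated. Nor do we need smooth maps to be dense in $\vc X$ or $\vc Y$, since separability is enough to choose the spaces $\vc X_n$.
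\end{remark}

\section{The phase interface in the one-dimensional model}\label{sec:1d}

In \cite[Section 7]{DP}, the motion of a planar interface along a bar $(0,L)$ is reduced to a Stefan problem with a kinetic condition. The unknowns are the position $u(t)$ of the interface and $\bt(s,t)=\theta(s,t)-\theta_B$, where $\theta_B$ is now constant. Let $K>0$ and $\theta_c:=\theta_T-\theta_B\neq0$, and let the interface velocity be given by a continuous function $v\colon\R\to\R$ with
\begin{equation}\label{sign}
(\theta_c-z)\,v(z)>0\qquad\text{for all }z\neq\theta_c.
\end{equation}

\begin{definition}
A pair $(\bt,u)$ is a weak solution with data $\bt_0\in L^2(0,L)$ and $u_0\in(0,L)$ if $u\in H^1(0,T)$ and $\bt\in L^2(0,T;H^1_0)\cap H^1(0,T;H^{-1})$ for every $T$, if $(\bt,u)(0)=(\bt_0,u_0)$, and if, for a.e.\ $t>0$ and all $\psi\in H^1_0(0,L)$,
\begin{equation}\label{stefan}
\langle\bt_t,\psi\rangle+K\int_0^L\bt_s\psi_s\dd s=\dot u\,\psi(u),\qquad
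\dot u=\chi_{\{0<u<L\}}\,v\bigl(\bt(u(t),t)\bigr).
\end{equation}
\end{definition}

The second equation keeps $u$ in $[0,L]$. We may suppose that $\theta_c>0$: the other case, in which the interface moves towards $0$, follows on replacing $\bt(s,t)$, $u$, $v(z)$, $\theta_c$ by $-\bt(L-s,t)$, $L-u$, $-v(-z)$, $-\theta_c$.

For $\bt_0\in H^1_0$ with $0\leq\bt_0\leq\theta_c$, arrival at the boundary in finite time is obtained in \cite[Theorem 7.2]{DP} from a higher regularity result and an argument by contradiction. The analogue of $E_n$ gives it directly.

\begin{theorem}
Let $\theta_c>0$, and let $(\bt,u)$ be a weak solution with $\bt_0\leq\theta_c$. Set
\[
\mu:=\min_{z\in\R}\Bigl\{\frac{4K}{L}z^2+(\theta_c-z)v(z)\Bigr\},\qquad
t^*:=\frac1\mu\Bigl(\frac12\|\bt_0\|_2^2+\theta_c(L-u_0)\Bigr).
\]
Then $\mu>0$, $u$ is non-decreasing, $u(t)=L$ for all $t\geq t^*$, and $\|\bt(t)\|_2\to0$ exponentially as $t\to\infty$.
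\end{theorem}

\begin{proof}
The function defining $\mu$ is continuous and coercive. It is everywhere positive by \eqref{sign} and $\theta_c\neq0$, so $\mu>0$. Write $z(t):=\bt(u(t),t)$. As in \cite{Vis,DP}, we test \eqref{stefan} with $(\bt-\theta_c)^+\in H^1_0$ and use \eqref{sign} to find
\[
\frac12\frac{d}{dt}\|(\bt-\theta_c)^+\|_2^2\leq\dot u\,(z-\theta_c)^+\leq0.
\]
Hence $\bt\leq\theta_c$, and $\dot u\geq0$ almost everywhere.

Now let $E:=\frac12\|\bt\|_2^2+\theta_c(L-u)$, and suppose that $u(t)<L$. Then $0<u<L$ on $[0,t]$. Since $\bt$ vanishes at both ends of the bar, $2|z|\leq\|\bt_s\|_1\leq\sqrt L\,\|\bt_s\|_2$. Testing \eqref{stefan} with $\bt$ therefore gives
\[
\dot E=-K\|\bt_s\|_2^2-(\theta_c-z)v(z)\leq-\mu\qquad\text{a.e.\ in }(0,t).
\]
Thus $0<E(t)\leq E(0)-\mu t$, that is, $t<t^*$. After time $t^*$ we have $u=L$ and $\dot u=0$. The same test and Poincar\'e's inequality then give $\frac{d}{dt}\|\bt\|_2^2\leq-2K(\pi/L)^2\|\bt\|_2^2$, which proves the decay.
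\end{proof}

\end{document}
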